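\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\CL}{\mathrm{CL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem*{remark*}{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Generalized symmetries and conservation laws\\
of linear equations with constant coefficients\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We describe the generalized symmetries and local conservation laws of an arbitrary scalar linear partial differential equation with constant coefficients in terms of the complex zeros of its full symbol.
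Nonlinear symmetries exist if and only if the symbol has a linear factor, and we find all of them.
For an equation of order~$d$, a quadratic conservation law with reduced characteristic of order~$r$ has order exactly $\max\{d-1,(r+d-1)/2\}$.
A single conservation law generates all the others whenever the equation is Lagrangian and its symbol is nonsingular, whereas singular symbols may require arbitrarily many generators.
For the Klein--Gordon equation in any dimension and signature, we obtain defining relations for the symmetry algebra and an explicit basis of the quadratic conservation laws up to each order, and we show that every nonlinear conservation law is a generator.
}\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Generalized symmetries and local conservation laws of a fixed low order can be computed by standard methods~\cite{Olver}.
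Finding all of them is a problem of another kind, even for linear equations, because their orders are usually unbounded.
It has mostly been solved one model at a time.
Examples are Maxwell's equations and massless free fields~\cite{AP1,AP2} and the (1+1)-dimensional wave equation~\cite{Ibragimov,PC}.
See also~\cite{PS} on conservation laws of linear evolution equations and~\cite{PKP} on symmetries of a Fokker--Planck equation.

Our starting point is the paper~\cite{OP} by Opanasenko and Popovych on the (1+1)-dimensional Klein--Gordon equation $u_{xy}=u$.
They identified its linear symmetries with a quotient of an enveloping algebra and proved that, apart from the superposition of solutions, there are no other symmetries.
They found $4k-1$ independent conservation laws of each order $k\geqslant2$, constructed conserved currents of minimal order, and showed that one conservation law generates all the others under the action of symmetries.
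Their computations use light-cone variables.
They proposed, as a further problem, the multidimensional equation
\begin{gather}\label{KG}
\sum_{i=1}^n\varepsilon_iu_{x_ix_i}+\mu u=0,\qquad \varepsilon_i=\pm1,\quad \mu\ne0.
\end{gather}

Several results on this equation are known.
Nikitin and Prylypko~\cite{NP} counted its symmetry operators by means of Killing tensors and listed them for $n\leqslant4$.
Its conserved currents that are differential polynomials with constant coefficients were found by Kibble~\cite{Kibble} and Tsujishita~\cite{Tsujishita}.
The theorem of Shapovalov and Shirokov~\cite{SS} excludes nonlinear symmetries of a linear equation whose linear symmetries of each bounded order form a finite-dimensional space.
For $\mu=0$ and $n\geqslant3$, the symmetry operators were described in~\cite{Eastwood,SS}.
Levasseur and Stafford~\cite{LS} studied powers of the Laplacian by identifying, through the Fourier transform, symmetry operators having polynomial coefficients with differential operators on the zero scheme of the symbol.

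In the present paper we solve the problem for~\eqref{KG} as a particular case of the problem for
\[
\mathcal L\colon\quad Lu=0,\qquad L=P(\D_1,\dots,\D_n),\quad n\geqslant2,
\]
where $P\in\R[\xi_1,\dots,\xi_n]$ is an arbitrary polynomial of degree $d\geqslant1$ and $\D_i$ is the total derivative with respect to~$x_i$.
With no hypothesis on~$P$, we determine the structure of the symmetries and conservation laws of~$\mathcal L$ (Theorems~\ref{thm:sym}, \ref{thm:lin} and~\ref{thm:CL}) and the order of every quadratic conservation law (Theorem~\ref{thm:order}).
We also prove that generation by a single conservation law holds for all Lagrangian equations with nonsingular~$P$ and fails in general (Theorem~\ref{thm:gen} and Proposition~\ref{prop:many}).

Nonlinear symmetries are commonly excluded by examining the Hessian of a characteristic with respect to the highest derivatives~\cite{AT,BGGbook}.
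That argument sees only the principal symbol and so cannot distinguish $u_{xy}=u$ from $u_{xy}=0$.
We use the entire Hessian and the full symbol.
This gives a resonance condition, in the spirit of the symbolic method~\cite{GD} and of the theory of degenerate dispersion laws~\cite{ZS}, that is valid for arbitrary smooth dependence on $x$ and~$u$.

The paper is organized as follows.
Section~\ref{sec:sym} deals with generalized symmetries, first nonlinear and then linear, and ends with a linearity criterion for systems.
In Section~\ref{sec:var} we select the linear conservation-law characteristics, which are variational symmetries in the Lagrangian case.
Section~\ref{sec:CL} is devoted to conservation laws, their orders and their generating sets.
The limits of the results are discussed in Section~\ref{sec:concl}.

\section{Generalized symmetries}\label{sec:sym}

The variable $x$ ranges over a convex open set $\Omega\subseteq\R^n$.
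A differential function is a smooth function of~$x$ and finitely many derivatives $u_\alpha=\D^\alpha u$, defined for all values of these derivatives.
Let $\F$ be the algebra of restrictions of differential functions to the manifold defined by~$\mathcal L$ and its differential consequences.
The order of an equivalence class of any kind is the least order of its representatives.
Identifying evolutionary vector fields with their characteristics, we write the spaces of generalized symmetries and of cosymmetries, modulo trivial ones, as
\[
\Sigma^+=\{\eta\in\F\mid P(\D)\eta=0\},\qquad \Sigma^-=\{\eta\in\F\mid P(-\D)\eta=0\}.
\]
The subscript $\CC$ denotes complexification; $x$ and $u$ always remain real.

Put $A=\R[\xi]/(P)$ and $X=\{\xi\in\CC^n\mid P(\xi)=0\}$.
We identify $g\in A$ with $g(\D)u\in\F$.
Then $x$ and a basis $(v_a)$ of~$A$ are coordinates on the above manifold, and
\[
\F=C^\infty(\Omega)\oplus\big(C^\infty(\Omega)\otimes A\big)\oplus\F^{\geqslant2},
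\]
where $\F^{\geqslant k}$ consists of the functions vanishing to order~$k$ at $v=0$.
All three summands are $\R[\xi]$-modules, with $\xi_i$ acting as~$\D_i$.

Tensor products are taken over the ground field, and $\xi_i$ acts on them by the Leibniz rule.
An \emph{associated variety} of a $\CC[\xi]$-module is the zero set $V(\mathfrak p)$ of one of its associated primes.
For $\CC[\xi]/(g)$ with $g\ne0$, these are the irreducible components of~$V(g)$.

\begin{lemma}\label{lem:tensor}
Let $M_0,\dots,M_k$ be $\CC[\xi]$-modules.
If an ideal $I$ annihilates a nonzero element of $M_0\otimes\dots\otimes M_k$, then $Y_0+\dots+Y_k\subseteq V(I)$ for some associated varieties $Y_j$ of~$M_j$.
\end{lemma}

\begin{proof}
We may assume the modules to be finitely generated.
By primary decomposition, each of them embeds into a finite direct sum of $\mathfrak p$-coprimary modules, where $\mathfrak p$ runs through its associated primes.
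A $\mathfrak p$-coprimary module has the finite filtration by the submodules $(0:\mathfrak p^i)$.
The quotients of this filtration are torsion-free over $\CC[\xi]/\mathfrak p$ and hence embed into free $\CC[\xi]/\mathfrak p$-modules.

The tensor product is exact, and the absence of nonzero elements annihilated by~$I$ is inherited by submodules and extensions.
It therefore suffices to consider the case $M_j=\CC[Y_j]$.
Then the tensor product is the integral domain $\CC[Y_0\times\dots\times Y_k]$, on which $g\in I$ acts as multiplication by $g(y_0+\dots+y_k)$.
This function must vanish.
\end{proof}

\begin{lemma}\label{lem:sum}
If $Y_1,Y_2\subset\CC^n$ are irreducible hypersurfaces and $Y_1+Y_2$ lies in a hypersurface, then $Y_1$ and $Y_2$ are parallel hyperplanes.
\end{lemma}

\begin{proof}
The Zariski closure of $Y_1+Y_2$ is irreducible, so it equals $Y_1+b$ for every $b\in Y_2$.
The set $\{a\mid Y_1+a=Y_1\}$ is a proper algebraic subgroup of~$\CC^n$, that is, a proper linear subspace.
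It contains $Y_2-b$.
Hence it is a hyperplane, and $Y_1$ and $Y_2$ are its cosets.
\end{proof}

Collect the linear factors of~$P$ over~$\CC$ according to their directions:
\[
P=\Pi_0\Pi_1\cdots\Pi_m,\qquad \Pi_j=\pi_j(c_j\cdot\xi),\quad j=1,\dots,m.
\]
Here $\Pi_0$ has no linear factors, the $\pi_j$ are nonconstant polynomials in one variable, and the nonzero vectors $c_j\in\CC^n$ are pairwise nonproportional.
We write $\D_c=c\cdot\D$, and $\p_c=c\cdot\p_x$ denotes differentiation with respect to the explicit dependence on~$x$.

Fix $j\geqslant1$ and put $c=c_j$, $k=\deg\pi_j$ and $w=(P/\Pi_j)(\D)u$.
The following auxiliary objects depend on~$j$.
Choose a linear form $t=t(x)$ with $t(c)=1$, and let $\D'$ be the tuple of total derivatives along a basis of~$\ker t$.
Let $\phi_1,\dots,\phi_k$ be a fundamental system of solutions of $\pi_j({\rm d}/{\rm d}t)\phi=0$.
Define $\omega_l$ and $\omega_{l\alpha}$ by
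\[
\D_c^iw=\sum_{l=1}^k\phi_l^{(i)}(t)\,\omega_l,\quad 0\leqslant i<k,\qquad \omega_{l\alpha}=\D'^\alpha\omega_l.
\]
Variation of constants gives $\D_c\omega_l=\psi_l(t)Lu$, where the $\psi_l$ solve the adjoint ordinary differential equation.
If the direction of~$c$ is real, we choose all these objects to be real.
Let $\mathcal I_j\subset\F_\CC$ consist of the smooth functions $\Phi(x,\omega)$ of~$x$ and finitely many $\omega_{l\alpha}$ such that $\p_c\Phi=0$, the derivative being taken at fixed~$\omega$.
If the direction of~$c$ is not real, we also require $\Phi$ to be holomorphic in~$\omega$.

\begin{theorem}\label{thm:sym}
For every $P$, each element of $\Sigma^\pm_\CC$ has a unique representation
\[
\eta=f(x)+Qu+\eta_1+\dots+\eta_m,\qquad \eta_j=\sum_l\phi_l(\pm t)\Phi_{jl},\quad \Phi_{jl}\in\mathcal I_j\cap\F^{\geqslant2}_\CC,
\]
where $P(\pm\p_x)f=0$ and $Qu$ is a linear element of~$\Sigma^\pm_\CC$.
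All such sums belong to~$\Sigma^\pm_\CC$.
In particular, $\mathcal L$ has nonlinear (that is, non-affine) symmetries or cosymmetries if and only if $P$ has a linear factor over~$\CC$.
\end{theorem}

\begin{proof}
We work over~$\CC$ and omit the subscript.
It is enough to consider $\eta\in\Sigma^\pm\cap\F^{\geqslant2}$.
Define the maps $H\colon\F\to\F\otimes A\otimes A$ and $\tau\colon\F\otimes A\otimes A\to\F^{\geqslant2}$ by
\[
H(\eta)=\sum_{a,b}\eta_{v_av_b}\otimes v_a\otimes v_b,\qquad
\tau(F\otimes v\otimes v')=vv'\int_0^1(1-s)F[su]\,{\rm d}s.
\]
Since $\D_i=\p_{x_i}+\sum_a(\xi_iv_a)\p_{v_a}$ and $\xi_iv_a\in A$, both maps are module homomorphisms.
By Taylor's formula, $\tau H$ is the identity on~$\F^{\geqslant2}$.

Embed $A$ into $\tilde A=\bigoplus_{j=0}^mA_j$, where $A_j=\CC[\xi]/(\Pi_j)$.
Let $H_{ij}\in\F\otimes A_i\otimes A_j$ be the components of~$H(\eta)$.
Each of them is annihilated by $P(\pm\xi)$.
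By Lemmas~\ref{lem:tensor} and~\ref{lem:sum}, $H_{ij}=0$ unless $i=j\geqslant1$.
Therefore $H_{jj}$ is obtained from $H(\eta)$ by projecting either one of the last two factors to~$A_j$, and so
\[
H_{jj}\in(\F\otimes A\otimes\tilde A)\cap(\F\otimes\tilde A\otimes A)=\F\otimes A\otimes A.
\]
The element $\Pi_j(\pm\xi)H_{jj}$ is annihilated by $(P/\Pi_j)(\pm\xi)$, whose zero set contains no hyperplane $c_j\cdot\xi=\mathrm{const}$.
By Lemma~\ref{lem:tensor}, this element is zero.
Thus $\eta=\sum_j\eta_j$, where $\eta_j=\tau(H_{jj})$ satisfies $\Pi_j(\pm\D)\eta_j=0$.

If such a sum vanishes, then $H(\eta_j)$ is annihilated by two coprime polynomials.
Their common zero set contains no hypersurface, so $\eta_j=0$ by Lemma~\ref{lem:tensor}.
This proves uniqueness of the $\eta_j$.

By variation of constants, $\Pi_j(\pm\D)\eta_j=0$ holds if and only if $\eta_j=\sum_l\phi_l(\pm t)F_l$ with $\D_cF_l=0$, where $c=c_j$.
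The $F_l$ are unique and are combinations of the $\D_c^i\eta_j$ with coefficients depending on~$t$.
It remains to show that $\ker\D_c=\mathcal I_j$.
Clearly $\mathcal I_j\subseteq\ker\D_c$.
If $\D_cF=0$, then the vertical differential $\sum_aF_{v_a}\otimes v_a$ is annihilated by $c\cdot\xi$.
By Lemma~\ref{lem:tensor}, its image in $\F\otimes\CC[\xi]/(P/\Pi_j)$ is zero.
Hence it lies in $\F\otimes I_j$, where $I_j=(P/\Pi_j)A\simeq A_j$.
For each~$x$, the $\omega_{l\alpha}$ form a basis of~$I_j$.
If the direction of~$c$ is real, they are a part of a real coordinate system on the fibre.
Otherwise $I_j\cap\bar I_j=0$, and the same is true of their real and imaginary parts.
Thus $F=\Phi(x,\omega)$, with $\Phi$ holomorphic in~$\omega$ in the second case, and $\p_c\Phi=\D_cF=0$.
\end{proof}

The linear symmetries form an associative algebra~$\Lambda$.
It consists of the differential operators~$Q$ with coefficients in $C^\infty(\Omega)$ such that $LQ=Q'L$ for some~$Q'$, modulo the operators~$RL$.
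Let $\Lambda^r$ be its subspace of elements of order at most~$r$, and let $\Lambda_{\rm pol}\subset A[x]$ be its subalgebra of elements with polynomial coefficients.

We use the Ehrenpreis--Malgrange theorem in the following form \cite[Section~7.6]{Hormander}.
The module $C^\infty(\Omega)$ is injective, and the exponential-polynomial solutions of a homogeneous linear system with constant coefficients are dense among its smooth solutions on~$\Omega$.
Put
\[
T=\{a\in\CC^n\mid P(\xi)\mbox{ and }P(\xi+a)\mbox{ have a common factor}\}.
\]
This is a finite union of affine subspaces.
It is finite if and only if no component of~$X$ is a cylinder.
If $X$ is irreducible and is not a cylinder, then $T=\{0\}$.

\begin{theorem}\label{thm:lin}
A function $\eta={\rm e}^{a\cdot x}\sum_\alpha x^\alpha g_\alpha$ with $g_\alpha\in A_\CC$ is a symmetry if and only if the map
\[
\hat\eta\colon\ \CC[\xi]\to A_\CC,\qquad h\mapsto\sum_\alpha g_\alpha(\xi)\,(\p^\alpha h)(\xi+a),
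\]
vanishes on the ideal $(P)$. For $\eta\ne0$ this forces $a\in T$.
The symmetries of this form of order at most~$r$ span a dense subspace of~$\Lambda^r_\CC$, and they span all of $\Lambda^r_\CC$ if $T$ is finite.
The map $\eta\mapsto\hat\eta$ is an anti-isomorphism of $\Lambda_{\rm pol}$ onto the ring $\mathcal D(A)$ of differential operators on~$A$.
\end{theorem}

\begin{proof}
On the factor $\sum_\alpha x^\alpha g_\alpha$, the operator $\D$ acts as $a+\xi+\p_x$.
Hence $\hat\eta(h)=h(\D)\eta|_{x=0}$.
Moreover, $\hat\eta=0$ only if $\eta=0$.
Applying this to $P(\D)\eta$ gives the criterion.
For $a=0$, the same formula shows that $\eta\mapsto\hat\eta$ reverses products.
Every differential operator on~$A$ is induced by one on $\R[\xi]$ that preserves~$(P)$, which yields the last assertion; this is the identification used in~\cite{LS}.

Lemma~\ref{lem:tensor} with $M_0={\rm e}^{a\cdot x}\CC[x]$ and $M_1=A_\CC$ gives $a\in T$.
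The determining system for the coefficients of elements of~$\Lambda^r$ has constant coefficients, whence the density.
Finally, let $T$ be finite, and let $M'\subset C^\infty(\Omega)_\CC$ consist of the functions annihilated by a power of the ideal of~$T$.
These are the exponential polynomials with exponents in~$T$.
No associated variety of $M_0=C^\infty(\Omega)_\CC/M'$ lies in~$T$.
By Lemma~\ref{lem:tensor}, every linear symmetry has zero image in $M_0\otimes A_\CC$.
\end{proof}

Put $P_i=\p P/\p\xi_i$.
We call $P$ \emph{nonsingular} if $P,P_1,\dots,P_n$ have no common complex zero.
Since $[L,x_i]=P_i(\D)$, the operators
\[
\mathrm J_{ij}=x_iP_j(\D)-x_jP_i(\D),\qquad i,j=1,\dots,n,
\]
commute with~$L$.
The sufficiency in the next theorem is a form of the classical fact that differential operators on a smooth affine variety are generated by functions and vector fields \cite[Chapter~15]{MR}.
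We include its proof, which is used below.
For the necessity we need a theorem of Brian\c con and Maisonobe~\cite{BM}:
if $g$ is a nonzero holomorphic germ vanishing at a point and $Bg^{s+1}=(s+1)g^s$ identically in~$s$ for a holomorphic differential operator~$B$, then ${\rm d}g\ne0$ at this point.

\begin{theorem}\label{thm:J}
The algebra $\Lambda_{\rm pol}$ is generated by the operators $\D_i$ and $\mathrm J_{ij}$ if and only if $P$ is nonsingular.
\end{theorem}

\begin{proof}
By the \emph{leading form} of an element of $A[x]$ we mean its homogeneous component of highest degree in~$x$.
The operator $L$ acts on $A[x]$ as $P(\xi+\p_x)$, so the leading form of a symmetry is annihilated by $\delta=\sum_iP_i\p_{x_i}$.
Let $P$ be nonsingular. Then $\sum_ib_iP_i=1$ for some $b_i\in A$.
Put $z=\sum_ib_ix_i$, and let $E$ be the kernel of~$\delta$ on $\sum_iAx_i$.
We have $A[x]=(\Sym_AE)[z]$ and $\delta=\p/\p z$, so $\ker\delta=\Sym_AE$.
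The Koszul complex of the unimodular row $(P_1,\dots,P_n)$ is exact.
Hence $E$ has the generators and defining relations
\begin{gather}\label{Koszul}
y_{ij}=x_iP_j-x_jP_i,\qquad P_iy_{jk}+P_jy_{ki}+P_ky_{ij}=0,
\end{gather}
where $y_{ji}=-y_{ij}$.
Every nonzero $x$-homogeneous element of $\ker\delta$ is thus the leading form of a polynomial in the $\mathrm J_{ij}$ and~$\D_i$.
Induction on the degree in~$x$ proves sufficiency.

Conversely, suppose that these operators generate $\Lambda_{\rm pol}$.
Let $W$ be the algebra of all operators with polynomial coefficients.
We claim that $R\in W$ and $RL\in[L,W]$ imply $R\in[L,W]$.
Indeed, if $RL=[L,Q]$, then $Q$ is a symmetry operator.
Hence $Q=Q_0+R_0L$ with $Q_0,R_0\in W$ and $[L,Q_0]=0$, and so $R=[L,R_0]$.

The polynomial $P$ has finitely many critical values.
By the Nullstellensatz, $P^N\chi(P)=\sum_ig_iP_i$ for some~$N$, some $g_i\in\R[\xi]$ and a real polynomial $\chi$ with $\chi(0)\ne0$.
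Then $\chi(L)L^N=[L,\sum_ix_ig_i(\D)]$, and the claim gives $\chi(L)\in[L,W]$.
The substitution $\D\mapsto\xi$, $x\mapsto-\p_\xi$ yields a differential operator~$B$ in the variables~$\xi$ with $[B,P]=\chi(P)$.%
\footnote{For two variables, the closely related equation $[B,P]=1$ is considered in \cite[Theorem~2]{Pencils}.}
Subtracting a function from~$B$, we may assume that $B(1)=0$.
Then $BP^{s+1}=(s+1)\chi(P)P^s$ for all $s\in\mathbb N$, and hence identically in~$s$.
Since $\chi(P)$ is invertible near each point of~$X$, the Brian\c con--Maisonobe theorem shows that $P$ is nonsingular.
\end{proof}

We call $P$ \emph{regular} if it is nonsingular, $d\geqslant2$, and its homogeneous part of degree~$d$ has no critical points in $\CC^n\setminus\{0\}$.
A generic polynomial of degree $d\geqslant2$ is regular, and so is the symbol of~\eqref{KG}.

We recall the description of Killing tensors of a flat space~\cite{MMS,Thompson}.
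The kernel $K$ of $\sum_ip_i\p_{x_i}$ on $\R[x,p]$ is generated by the $2\times2$ minors $\Delta_{ij}$, $0\leqslant i<j\leqslant n$, of the matrix with rows $(1,x)$ and $(0,p)$.
It is the Pl\"ucker algebra of the Grassmannian of planes in~$\R^{n+1}$.
Its component of degree~$s$ in~$p$ has dimension
\[
\kappa_s=\frac1n\binom{n+s}{s+1}\binom{n+s-1}{s},
\]
and the products $\Delta_{i_1j_1}\cdots\Delta_{i_sj_s}$ with $i_1\leqslant\dots\leqslant i_s$ and $j_1\leqslant\dots\leqslant j_s$ form a basis of it.
We put $\kappa_s=0$ for $s<0$ and $\mathrm J_{0j}=P_j(\D)$.
The corresponding products $\mathrm J_{i_1j_1}\cdots\mathrm J_{i_sj_s}$ will be called \emph{standard monomials} of length~$s$.

\begin{theorem}\label{thm:dim}
If $P$ is regular, then $\Sigma^+$ is the semidirect sum of $\Lambda=\Lambda_{\rm pol}$ and the abelian ideal of solutions $f(x)$ of~$\mathcal L$, and
\[
h(z):=\sum_{r\geqslant0}z^r\dim\Lambda^r=\frac{(1-z^d)(1-z^{d-1})^n}{(1-z)^{n+1}}\sum_{s\geqslant0}\kappa_sz^{(d-1)s}.
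\]
The standard monomials of any fixed length have linearly independent leading forms.
\end{theorem}

\begin{proof}
Let $\bar P,\bar P_i\in\R[\xi_0,\xi]$ be the homogenizations of $P$ and~$P_i$, of degrees $d$ and $d-1$.
Their only common zero is the origin.
Hence the projective closure of~$X$ is smooth and therefore irreducible.
Moreover, $X$ is not a cylinder, since the direction of a ruling would be a critical point of the top-degree part of~$P$.
Thus $m=0$ and $T=\{0\}$, and Theorems~\ref{thm:sym} and~\ref{thm:lin} give the first assertion.

The forms $\bar P,\bar P_1,\dots,\bar P_n$ are a homogeneous system of parameters, so $\R[\xi_0,\xi]$ is a free module over the polynomial ring they generate.
Consequently,
\[
\bar A:=\R[\xi_0,\xi]/(\bar P)=G\otimes\R[\bar P_1,\dots,\bar P_n],
\]
where $G\ni1$ is a graded space with Hilbert series $(1-z^d)(1-z^{d-1})^n/(1-z)^{n+1}$.
The kernel of $\sum_i\bar P_i\p_{x_i}$ on $\bar A[x]$ is then $G\otimes K$, where $p_i=\bar P_i$ has degree $d-1$ and $x$ has degree zero.

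Setting $\xi_0=1$ identifies the component $\bar A_r$ with the space $A^r$ of elements of~$A$ of order at most~$r$.
It thus identifies $(G\otimes K)_r$ with $A^r[x]\cap\ker\delta$.
This space contains the leading forms of all elements of~$\Lambda^r$.
Conversely, it is spanned by the leading forms of the symmetries $Mg(\D)\in\Lambda^r$, where $M$ is a standard monomial of length~$s$ and $g$ is a dehomogenized element of $G_{r-(d-1)s}$.
Hence $\dim\Lambda^r=\dim(G\otimes K)_r$.
The last assertion follows on taking $g=1$.
\end{proof}

For the equation~\eqref{KG}, the operators $\mathrm J_{ij}$, $0\leqslant i<j\leqslant n$, are a basis of the Lie algebra $\mathfrak e$ of Killing vector fields of the metric $\sum_i\varepsilon_i\,{\rm d}x_i^2$.
The following assertion extends the main symmetry theorem of~\cite{OP}. The dimension formula in it is that of~\cite{NP}.

\begin{corollary}\label{cor:KG}
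For the equation~\eqref{KG}, $\dim\Lambda^r=\kappa_r+\kappa_{r-1}$ and $\Lambda\simeq\mathfrak U(\mathfrak e)/\mathfrak I$.
Here $\mathfrak I$ is the two-sided ideal of the universal enveloping algebra generated by
\[
\sum_i\varepsilon_i\D_i^2+\mu,\qquad
\varepsilon_i\mathrm J_{jk}\D_i+\varepsilon_j\mathrm J_{ki}\D_j+\varepsilon_k\mathrm J_{ij}\D_k,\quad 1\leqslant i<j<k\leqslant n.
\]
\end{corollary}

\begin{proof}
For $d=2$ we have $h(z)=(1+z)\sum_s\kappa_sz^s$.
The listed elements vanish in~$\Lambda$.
Filter $U=\mathfrak U(\mathfrak e)/\mathfrak I$ by the degree in the $\mathrm J_{ij}$ with $i,j\geqslant1$, and filter $\Lambda$ by the degree in~$x$.
The algebra $\gr U$ is commutative and satisfies the relations~\eqref{Koszul}, so there is a surjection $\Sym_AE\to\gr U$.
Its composition with $\gr U\to\gr\Lambda=\Sym_AE$ is the identity.
Hence $U\to\Lambda$ is bijective.
\end{proof}

The linearity criterion extends to any system $\sum_{b=1}^qP_{ab}(\D)u^b=0$, including overdetermined and underdetermined ones.
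The role of~$A_\CC$ is played by the quotient $M$ of $\CC[\xi]^q$ by the rows of the matrix $(P_{ab})$.
Complex symmetries are the module homomorphisms $M\to\F_\CC$.

\begin{proposition}
Such a system has a nonlinear generalized symmetry if and only if $a+Y_1+Y_2\subseteq V(\operatorname{Ann}M)$ for some $a\in\CC^n$ and some associated varieties $Y_1$, $Y_2$ of~$M$.
\end{proposition}

\begin{proof}
The Hessian of each component of a symmetry is annihilated by $\operatorname{Ann}M$, so Lemma~\ref{lem:tensor} gives necessity.
Conversely, choose $w_i\in M$ whose annihilator is the ideal of~$Y_i$, with $w_1=w_2$ if $Y_1=Y_2$.
If $Y_1\ne Y_2$, the submodules generated by $w_1$ and $w_2$ have zero intersection.
In both cases the Hessian ${\rm e}^{a\cdot x}\otimes(w_1\otimes w_2+w_2\otimes w_1)$ of $F={\rm e}^{a\cdot x}w_1w_2$, and hence $F$ itself, has as its annihilator the prime ideal $\mathfrak p$ of $a+Y_1+Y_2$.
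Since $\mathfrak p\supseteq\operatorname{Ann}M$, the module $M/\mathfrak pM$ has positive rank over $\CC[\xi]/\mathfrak p$.
There is thus a nonzero homomorphism $M\to\CC[\xi]/\mathfrak p\simeq\CC[\D]F$.
Its real or imaginary part is a nonzero quadratic symmetry.
\end{proof}

\section{Variational symmetries}\label{sec:var}

A differential function $\lambda$ is a conservation-law characteristic of~$\mathcal L$ if $\lambda Lu$ is a total divergence. Equivalently,
\begin{gather}\label{char}
L^\dag\lambda+\mathsf D_\lambda^\dag Lu=0
\end{gather}
on the entire jet space, where $\mathsf D_\lambda$ is the Fr\'echet derivative of~$\lambda$ and the dagger denotes the formal adjoint.
If $P$ is even, then $\mathcal L$ has the Lagrangian $\frac12uLu$, and the characteristics are exactly its variational symmetries~\cite{Olver}.
We do not assume this unless it is stated.

Let $\Theta$ be the space of linear cosymmetries, filtered by order as $\Theta=\bigcup_r\Theta^r$.
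Its elements are represented by the operators~$Q$ with $L^\dag Q=Q'L$ for some, necessarily unique,~$Q'$.
We put $Q^*=Q'^\dag$.
If $P$ is even or odd, then $\Theta=\Lambda$.
The next lemma is the form of the usual skew-adjointness condition, cf.~\cite{Olver,OP}, for operators that need not commute with~$L$.

\begin{lemma}\label{lem:star}
The map $*$ induces an involution of~$\Theta$, which acts on $\Theta^r/\Theta^{r-1}$ as multiplication by $(-1)^{r+d}$.
An element of~$\Theta$ is the restriction of a characteristic if and only if it belongs to $\Theta_-=\{Q\in\Theta\mid Q^*=-Q\}$.
It is then the restriction of a linear characteristic of the same order.
For even~$P$, the involution reverses products in~$\Lambda$.
\end{lemma}

\begin{proof}
The adjoint of $L^\dag Q=Q'L$ is $L^\dag Q^*=Q^\dag L$.
Hence $Q^*$ defines a cosymmetry and $Q^{**}=Q$.
Also $(RL)^*=R^\dag L$, so $*$ is well defined on~$\Theta$.
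If $\ord Q=r$, then the principal symbols of $Q'$ and~$Q^*$ are that of~$Q$ multiplied by $(-1)^d$ and $(-1)^{r+d}$, respectively.

The linear Taylor component in~$u$ of a solution of~\eqref{char} is again a solution.
For $\lambda=Qu$, this equation reads $L^\dag Q+Q^\dag L=0$, that is, $Q^*=-Q$.
If $Q$ is a representative of least order of an element of~$\Theta_-$, then $\frac12(Q-Q^*)u$ is the required characteristic.
The last assertion follows from $LQ_1Q_2=Q_1'Q_2'L$.
\end{proof}

\begin{theorem}\label{thm:var}
The space $\Theta_-$ is nonzero if and only if $P(\xi)$ and $P(a-\xi)$ have a common factor for some $a\in\CC^n$.
For the equation~\eqref{KG}, the operators $M-M^\dag$, where $M$ runs through the standard monomials of length $2k-1$, form a basis of the linear variational symmetries of order at most $2k$, modulo trivial ones.
\end{theorem}

\begin{proof}
If $\Theta\ne0$, then by Lemma~\ref{lem:tensor} a translate of a component of~$X$ lies in~$-X$, which is the stated condition.
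Conversely, if $g$ is a common factor, then ${\rm e}^{-a\cdot x}(P/g)(\D)u$ is a nonzero element of~$\Theta_\CC$.
Take a nonzero $Q\in\Theta$, and a real vector~$c$ such that $c\cdot\xi$ does not divide the top-degree part of~$P$.
The elements $Q$ and $\D_cQ$ of~$\Theta$ have consecutive orders, so $\Theta_-\ne0$ by Lemma~\ref{lem:star}.

For~\eqref{KG}, Corollary~\ref{cor:KG} gives $\dim\Lambda^r/\Lambda^{r-1}=\kappa_r-\kappa_{r-2}$.
Summing over odd $r<2k$, we get $\dim(\Theta_-\cap\Lambda^{2k})=\kappa_{2k-1}$.
The operators $\mathrm J_{ij}$ are skew-adjoint and commute with~$L$.
Hence $M^*=M^\dag$, and the leading form of $M-M^\dag$ is twice that of~$M$.
These $\kappa_{2k-1}$ elements are linearly independent by Theorem~\ref{thm:dim}.
\end{proof}

\section{Conservation laws}\label{sec:CL}

Let $\CL$ be the space of conservation laws of~$\mathcal L$, that is, of conserved currents modulo trivial ones.
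For a conserved current~$C$ we have $\Div C=\sum_\alpha\lambda_\alpha\D^\alpha Lu$.
We call the image of $\sum_\alpha(-\D)^\alpha\lambda_\alpha$ in~$\F$ its \emph{reduced characteristic}.
A linear change of~$x$ brings $\mathcal L$ to the Kovalevskaya form.
Therefore the reduced characteristic defines an injective linear map $\CL\to\Sigma^-$; see~\cite{MA} and \cite[Theorem~4.26]{Olver}.

For a polynomial~$g$, choose a bilinear current $\mathrm G_g$ with constant coefficients such that
\[
\Div\mathrm G_g(\nu,w)=\nu\,g(\D)w-w\,g(-\D)\nu.
\]
We take it of order less than $\deg g$, and parallel to~$c$ if $g$ is a polynomial in $c\cdot\xi$.

\begin{theorem}\label{thm:CL}
For every $P$, the space $\CL_\CC$ is the direct sum of the following subspaces:
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] the linear conservation laws, with currents $\mathrm G_P(f,u)$ and reduced characteristics $f$, where $P(-\p_x)f=0$;
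\item[\rm(ii)] the quadratic conservation laws, with currents $\frac12\mathrm G_P(Qu,u)$ and reduced characteristics $Qu$, where $Q\in(\Theta_-)_\CC$;
\item[\rm(iii)] for each $j=1,\dots,m$, the conservation laws with currents $\Phi c_j$, $\Phi\in\mathcal I_j\cap\F_\CC^{\geqslant3}$, and reduced characteristics
$\lambda_\Phi=\sum_{l,\alpha}\psi_l(t)(-\D')^\alpha\Phi_{\omega_{l\alpha}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda$ be a characteristic.
Then $\nu=\int_0^1\lambda[su]\,{\rm d}s$ also satisfies~\eqref{char}, and so
\[
\Div\mathrm G_P(\nu,u)=\nu Lu+u\,\mathsf D_\nu^\dag Lu.
\]
The reduced characteristic of this current is $\nu+\mathsf D_\nu u=\int_0^1\frac{\rm d}{{\rm d}s}\big(s\lambda[su]\big){\rm d}s=\lambda$.
Thus every conservation law contains a current $\mathrm G_P(\nu,u)$ with $\nu\in\Sigma^-_\CC$.

Write $\nu=f+Qu+\nu_1+\dots+\nu_m$ as in Theorem~\ref{thm:sym}.
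The first two terms give the reduced characteristics $f$ and $(Q-Q^*)u$.
The current $\mathrm G_P(\nu_j,u)$ has identically the same divergence as
\[
\mathrm G_{\Pi_j}\big(\nu_j,(P/\Pi_j)(\D)u\big)+\mathrm G_{P/\Pi_j}\big(\Pi_j(-\D)\nu_j,u\big).
\]
The second summand vanishes on solutions.
The first is of the form $\Phi c_j$ with $\Phi\in\F_\CC^{\geqslant3}$, and $\Phi\in\ker\D_{c_j}=\mathcal I_j$.
The formula for $\lambda_\Phi$ follows from $\D_{c_j}\omega_{l\alpha}=\psi_l(t)\D'^\alpha Lu$.
Since $\lambda_\Phi$ is a term of the type $\eta_j$ in Theorem~\ref{thm:sym}, the sum is direct.
\end{proof}

We now turn to currents of minimal order.
Let $v$ be a second dependent variable, and let $k\geqslant0$.
Call a term $f(x)u_\beta v_\gamma$ \emph{$k$-admissible} if $|\beta|,|\gamma|\leqslant k+1$ and $|\beta|+|\gamma|\leqslant2k+1$.

\begin{lemma}\label{lem:div}
If a sum of $k$-admissible terms is a total divergence, then it is the divergence of a bilinear current of order at most~$k$.
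\end{lemma}

\begin{proof}
We work modulo divergences of such currents and use induction on the largest total order $N=|\beta|+|\gamma|$ of the terms.
If $fu_{\beta+e_i}v_\gamma$ and $fu_\beta v_{\gamma+e_i}$ are both admissible, then $|\beta|,|\gamma|\leqslant k$, and their sum equals $\D_i(fu_\beta v_\gamma)-f_{x_i}u_\beta v_\gamma$.
So we may move one derivative from one factor to the other, as long as the term remains admissible, at the cost of a sign and an admissible term of lower total order.

Fix $\sigma=\beta+\gamma$ with $|\sigma|=N\geqslant1$.
The admissible $\beta\leqslant\sigma$ are those with
\[
\max\{0,N-k-1\}\leqslant|\beta|\leqslant\min\{N,k+1\}.
\]
This interval contains at least two integers, so any two admissible $\beta$ are connected by such moves.
The part of total order~$N$ can therefore be brought to the form $\sum_{|\sigma|=N}f_\sigma u_{\beta(\sigma)}v_{\sigma-\beta(\sigma)}$, with one term for each~$\sigma$.
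For $N=0$ it already has this form.
The Euler operator with respect to~$v$ annihilates the whole sum, and the part of order~$N$ of the result is $\sum_\sigma\pm f_\sigma u_\sigma$.
Hence all $f_\sigma$ vanish.
\end{proof}

\begin{theorem}\label{thm:order}
Let a nonzero conservation law of~$\mathcal L$ have the reduced characteristic $f(x)+Qu$.
Let $r$ be the order of $Q\in\Theta_-$, where $r=-\infty$ if $Q=0$.
Then the least order of a conserved current in this conservation law is
\[
\max\Big\{d-1,\ \frac{r+d-1}2\Big\}.
\]
\end{theorem}

\begin{proof}
Let $C$ be a current of order~$k$ in the conservation law.
If $k<d-1$, then $\Div C$ is of order less than~$d$ and vanishes on solutions, so it vanishes identically.
This is impossible, and thus $k\geqslant d-1$.

Let $Q\ne0$.
Taking Taylor components in~$u$ commutes with total derivatives and with restriction to solutions.
We may therefore replace $C$ by its quadratic component, whose reduced characteristic is~$Qu$.
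Choose coordinates in which $L$ contains~$\D_1^d$.
The $u_\beta$ with $\beta_1<d$, together with the $\D^\alpha Lu$, are then linear jet coordinates, and the passage to them preserves the filtration by order.
Each monomial of $\Div C$ has total order at most $2k+1$ and, in these coordinates, contains a factor $\D^\alpha Lu$.
Hence
\begin{gather}\label{S}
\Div C=\sum_\alpha(S_\alpha u)\,\D^\alpha Lu
\end{gather}
with $\ord S_\alpha+|\alpha|+d\leqslant2k+1$.
Since $Q$ is represented by $\sum_\alpha(-\D)^\alpha S_\alpha$, we get $r\leqslant2k+1-d$.

Conversely, let $k$ be the stated maximum, which is an integer by Lemma~\ref{lem:star}.
The current $\mathrm G_P(f,u)$ is of order at most $d-1$.
Represent $Q$ by an operator of order~$r$ with $L^\dag Q+Q^\dag L=0$.
Since $k+1-d\geqslant0$ and $r\leqslant k+(k+1-d)$, we can write
\[
Q=\sum_{|\alpha|\leqslant k+1-d}(-\D)^\alpha S_\alpha,\qquad \ord S_\alpha\leqslant k.
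\]
The expression $\sum_\alpha\big((S_\alpha u)\D^\alpha Lv+(S_\alpha v)\D^\alpha Lu\big)$ is a sum of $k$-admissible terms.
Modulo divergences it equals $v(L^\dag Q+Q^\dag L)u=0$.
By Lemma~\ref{lem:div}, it is $\Div B(u,v)$ for a bilinear current~$B$ of order at most~$k$.
Then $C=\frac12B(u,u)$ satisfies~\eqref{S} and has the reduced characteristic~$Qu$.
\end{proof}

\begin{remark*}
The proofs of Lemma~\ref{lem:star} and Theorem~\ref{thm:order} do not use the constancy of the coefficients.
The formula for the order holds for every scalar linear equation of order~$d$ with smooth coefficients in which the coefficient of $\D_1^du$ vanishes nowhere.
\end{remark*}

For the equation~\eqref{KG} and $V=\sum_iV^i\D_i\in\mathfrak e$, consider the polarized energy--momentum current
\[
C_V^i[w,w']=\varepsilon_i\big((\D_iw)Vw'+(\D_iw')Vw\big)-V^i\Big(\sum_j\varepsilon_j(\D_jw)\D_jw'-\mu ww'\Big).
\]
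The Killing equation gives $\Div C_V[w,w']=(Vw)Lw'+(Vw')Lw$.

\begin{corollary}\label{cor:count}
Let $P$ be regular and either even or odd.
Then every conservation law is a sum of a linear and a quadratic one.
For $k\geqslant d-1$, the dimension of the space of quadratic conservation laws of order at most~$k$ is the coefficient of $z^{2k+1-d}$ in $h(z)/(1+z)$.
For the equation~\eqref{KG} this dimension is $\kappa_{2k-1}$, and a basis is given by the currents
\[
C_{V_k}[V_{k-1}\cdots V_1u,\ V_{k+1}\cdots V_{2k-1}u]
\]
of order at most $k$, where $V_1\cdots V_{2k-1}$ runs through the standard monomials of length $2k-1$.
\end{corollary}

\begin{proof}
Here $m=0$ and $\Theta=\Lambda$.
By Lemma~\ref{lem:star} and Theorem~\ref{thm:order}, the dimension is the sum of $\dim\Lambda^r/\Lambda^{r-1}$ over $r\leqslant2k+1-d$ with $r+d$ odd.
This is the indicated coefficient of $(1-z)h(z)/(1-z^2)$.
The current attached to $M=V_1\cdots V_{2k-1}$ has the reduced characteristic $(-1)^{k-1}(M-M^\dag)u$, so Theorem~\ref{thm:var} applies.
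\end{proof}

For $n=2$ we have $\kappa_{2k-1}-\kappa_{2k-3}=4k-1$, as in~\cite{OP}.
For $n=4$ the dimensions are $10$, $175$, $1176$ for $k=1,2,3$.

A symmetry $\eta$ acts on conserved currents by $C\mapsto\mathsf D_C\eta$.
This induces an action $\Xi\mapsto\eta\cdot\Xi$ on~$\CL$.
A subset \emph{generates} $\CL$ if it lies in no proper invariant subspace.
For even~$P$ and $c\in\R^n\setminus\{0\}$, let $\Xi_c$ be the conservation law with characteristic $\D_cu$, that is, a component of the energy--momentum.

\begin{theorem}\label{thm:gen}
{\rm(i)} If $P$ is even and nonsingular, then for generic~$c$ every conservation law is of the form $\eta\cdot\Xi_c$ with $\eta\in\Sigma^+$.
For the equation~\eqref{KG} this holds for every $c\ne0$.

{\rm(ii)} If, in addition, $X$ is irreducible and is not a cylinder, as for~\eqref{KG}, then every conservation law that is not linear generates~$\CL$.

{\rm(iii)} If $P$ is any odd polynomial and $\Xi$ is the conservation law with characteristic~$u$, then every conservation law is of the form $\eta\cdot\Xi$.
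\end{theorem}

\begin{proof}
Let $P$ be even and $\Div C=(Su)Lu$ with $S^*=-S$.
Then $\Div(\mathsf D_C\eta)=(S\eta)Lu+(Su)L\eta$.
Hence a solution $f(x)$ sends this conservation law to the linear one with characteristic $Sf$.
A symmetry $Q\in\Lambda$ sends it to the quadratic one corresponding to
\[
\rho_QS=SQ+Q^*S.
\]

(i) Since $P$ is even and nonsingular, $0\notin X$.
By Bertini's theorem, the hyperplane $c\cdot\xi=0$ is transversal to~$X$ for generic real~$c$.
For~\eqref{KG} it is transversal for every $c\ne0$, because $\xi\cdot\nabla P=-2\mu$ on~$X$.
Fix such a~$c$ and put $s=c\cdot\xi$ and $S=\D_c$.
We treat the three kinds of conservation laws from Theorem~\ref{thm:CL} in turn.

Multiplication by $s$ is injective on~$A$.
As $C^\infty(\Omega)$ is an injective module, $S$ is surjective on the solution space $\Hom(A,C^\infty(\Omega))$.
This gives all linear conservation laws.

For the quadratic ones, we first prove that
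\begin{gather}\label{SL}
\Lambda=S\Lambda+\Lambda S.
\end{gather}
The determining system identifies $\Lambda^r$ with $\Hom(M,C^\infty(\Omega))$ for a finitely generated module~$M$, and $s$ acts on it as $\p_c=[S,\cdot\,]$.
Choose $N\geqslant1$ such that $s^N$ and $s^{2N}$ have the same kernel in~$M$.
The map $M\to M\oplus M/s^NM$, $y\mapsto(s^Ny,\bar y)$, is injective.
Dually, each element of $\Lambda^r$ is the sum of an element of $[S,\Lambda^r]$ and an element~$Q$ with $\p_c^NQ=0$.
For the latter, $S^NQ\in\Lambda S$.
It thus suffices to show that any $y\in\Lambda/\Lambda S$ with $S^ky=0$ lies in the image of~$S$.

We argue as in the usual proof of Kashiwara's lemma.
We have $[S,\mathrm J_{ij}]=(c_iP_j-c_jP_i)(\D)$.
By transversality, the polynomials $P$, $s$ and $c_iP_j-c_jP_i$ generate the unit ideal.
Hence there is $Z=\sum_{i,j}\mathrm J_{ij}g_{ij}(\D)$ such that $[S,Z]=1+g(\D)S$ in~$\Lambda$ for some polynomial~$g$.
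If $S^ky=0$ with $k\geqslant1$, then $S^kZy=kS^{k-1}y$, that is, $S^{k-1}(SZy-ky)=0$.
By induction on~$k$, the element $SZy-ky$ lies in the image of~$S$, and therefore so does~$y$.
This proves~\eqref{SL}.

Now write $R\in\Theta_-$ as $SQ_1+Q_2S$.
Then $R=\frac12(R-R^*)=\rho_QS$ with $Q=\frac12(Q_1+Q_2^*)$.

Finally, let $m\geqslant1$.
Nonparallel hyperplanes intersect, so nonsingularity forces $m=1$, and $c_1$ can be taken real.
We take $c$ not parallel to~$c_1$ and choose $t$ with $t(c)=0$.
By~\eqref{char}, a variational symmetry $\lambda$ sends $\Xi_c$ to the conservation law with reduced characteristic $\D_c\lambda-\mathsf D_\lambda\D_cu=\p_c\lambda$.
We have $\p_c\lambda_\Phi=\lambda_{\p_c\Phi}$.
Since the projection of~$\Omega$ along~$c_1$ is convex, integration along~$c$ shows that $\p_c$ is surjective on $\mathcal I_1\cap\F_\CC^{\geqslant3}$.
This gives the remaining conservation laws.

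(ii) Here $m=0$ and $\Lambda=\Lambda_{\rm pol}$.
The ring $\mathcal D(A)$ is simple because $A$ is a regular affine domain \cite[Theorem~15.3.8]{MR}.
By Theorem~\ref{thm:lin}, $\Lambda$ is simple as well.
The symmetry $\eta=u$ multiplies linear conservation laws by one and quadratic ones by two.
An invariant subspace containing the given conservation law therefore contains its quadratic part, which corresponds to some nonzero $S\in\Theta_-$.
The identity
\begin{gather}\label{ideal}
\rho_{Q_1}\rho_{Q_2}S-\rho_{Q_2Q_1}S=Q_1^*SQ_2-(Q_1^*SQ_2)^*
\end{gather}
shows that it contains the conservation laws corresponding to $R-R^*$ for all $R\in\Lambda S\Lambda=\Lambda$.
In particular it contains every $\Xi_c$, and (i) applies.

(iii) Here $L^\dag=-L$, so $\eta\cdot\Xi$ contains a current with divergence $\eta Lu+uL\eta=\Div\mathrm G_P(\eta,u)$.
By the proof of Theorem~\ref{thm:CL}, the currents $\mathrm G_P(\eta,u)$ with $\eta\in\Sigma^-=\Sigma^+$ represent all conservation laws.
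\end{proof}

\begin{remark*}
The wave equation, that is,~\eqref{KG} with $\mu=0$, has a singular symbol.
For $n\geqslant3$, each $\Xi_c$ still generates~$\CL$.
Indeed, consider the conformal symmetries
\[
\mathrm E=x\cdot\D+\tfrac{n-2}2,\qquad \mathrm K_i=2\varepsilon_ix_i\mathrm E-\Big(\sum_j\varepsilon_jx_j^2\Big)\D_i.
\]
Commutation with the $\mathrm J_{ij}$ shows that the ideal $\Lambda\D_c\Lambda$ contains all~$\D_i$.
Hence it contains $\sum_i\varepsilon_i[\D_i,\mathrm K_i]=2n\mathrm E$ and $\sum_i\varepsilon_i\mathrm K_i\D_i=(2\mathrm E-n+2)(\mathrm E-1)$, and so it contains the constant $n-2$.
Now~\eqref{ideal} gives all quadratic conservation laws.
The linear ones are obtained as in~(i), and there are no others because $m=0$.
\end{remark*}

For singular symbols in general, no bound on the number of generators exists.

\begin{proposition}\label{prop:many}
For each $q\geqslant1$, every generating set of conservation laws of the Lagrangian equation with $n=q+2$ and
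$P=(\xi_1\cdots\xi_q)^4+\xi_{n-1}^4+\xi_n^4$
has at least $q$ elements.
\end{proposition}

\begin{proof}
The polynomial $P$ is irreducible over~$\CC$ by Eisenstein's criterion.
Its first derivatives are linearly independent, so $X$ is not a cylinder.
Thus $m=0$, and $\Lambda=\Lambda_{\rm pol}$ is anti-isomorphic to $\mathcal D(A)$.
For $j=1,\dots,q$, define the $j$th grading by giving weight one to $\xi_j,\xi_{n-1},\xi_n$ and weight zero to the other~$\xi_i$.
The $x_i$ receive the opposite weights.
Then $\Lambda$ is $\mathbb Z^q$-graded, and $*$ preserves the grading.
The commuting symmetries
\[
\mathrm E_j=x_j\D_j+x_{n-1}\D_{n-1}+x_n\D_n-\tfrac12
\]
have weight zero.
Since $L\mathrm E_j=(\mathrm E_j+4)L$, we have $\mathrm E_j^*=-\mathrm E_j$.
We claim that all weights of~$\Lambda$ are nonnegative and that its part of weight zero is the polynomial ring $\R[\mathrm E_1,\dots,\mathrm E_q]$.

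First consider the cone $Y=\{\zeta^4+\xi_{n-1}^4+\xi_n^4=0\}\subset\CC^3$, following~\cite{BGG,Vigue}.
Away from its vertex, $Y$ is a $\CC^*$-bundle over a smooth plane quartic, whose tangent bundle is $\mathcal O(-1)$.
The principal symbol of an operator on~$Y$ of order~$k$ and weight~$e$ is therefore a section of a vector bundle on the quartic that has a filtration with quotients $\mathcal O(e-i)$, $0\leqslant i\leqslant k$.
For $e<0$ there are no nonzero sections.
For $e=0$ the sections are the multiples of the $k$th power of the symbol of the Euler field.
Hence $\mathcal D(Y)$ has no negative weights, and its elements of weight zero are polynomials in the Euler field.

Put $\zeta=\xi_1\cdots\xi_q$.
The dense open subset $\xi_2\cdots\xi_q\ne0$ of~$X$ is isomorphic to $Y\times(\CC^*)^{q-1}$.
So $\mathcal D(A)$ embeds into $\mathcal D(Y)\otimes\mathcal D((\CC^*)^{q-1})$, and the first grading is that of~$\mathcal D(Y)$.
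It is thus nonnegative, and by symmetry so are the others.
An operator of weight zero in all the gradings is a polynomial in the Euler field of~$Y$ and the fields $\xi_j\p_{\xi_j}$, $2\leqslant j\leqslant q$, on the torus.
These $q$ fields are algebraically independent and span the same space as the Euler fields of the $q$ gradings.
The claim follows.

Consequently, the projection $\pi\colon\Lambda\to\R[\mathrm E_1,\dots,\mathrm E_q]$ is an algebra homomorphism that commutes with~$*$.
It maps $\Theta_-$ to odd polynomials.
Let $S_1,\dots,S_N\in\Theta_-$ correspond to the quadratic parts of the elements of a generating set.
The action of a symmetry produces a quadratic conservation law only through $S\mapsto\rho_QS$.
Hence $\Theta_-$ lies in the two-sided ideal generated by the~$S_i$.
It follows that the $\pi(S_i)$ generate the ideal $(\mathrm E_1,\dots,\mathrm E_q)$, and so $N\geqslant q$.
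\end{proof}

\section{Conclusion}\label{sec:concl}

Corollaries~\ref{cor:KG} and~\ref{cor:count} and Theorems~\ref{thm:var} and~\ref{thm:gen} extend the main results of~\cite{OP} to the Klein--Gordon equation in every dimension and signature.
The general setting shows that these results have different origins.
The absence of nonlinear symmetries is equivalent to the absence of linear factors in the symbol.
The generation of the symmetries with polynomial coefficients by the operators $\D_i$ and $\mathrm J_{ij}$ is equivalent to nonsingularity.
The formula for the minimal order needs no condition on the symbol at all.
Generation by a single conservation law holds for every Lagrangian equation with nonsingular symbol, and this hypothesis cannot be dropped.

The description has limits.
If $X$ has a cylindrical component, Theorem~\ref{thm:lin} gives the linear symmetries as the closure of a span.
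For singular~$P$, it describes them through differential operators on~$A$ and provides no list of generators.
A finite list does not exist in general: as noted in~\cite{LS}, the result of~\cite{BGG} shows that the algebra $\Lambda_{\rm pol}$ of the equation $u_{xxx}+u_{yyy}+u_{zzz}=0$ is not finitely generated.
We have not determined the minimal orders of the conservation laws in part~(iii) of Theorem~\ref{thm:CL}.
For systems we have proved only the linearity criterion.

\end{document}
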